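\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cutmim}{\mathrm{cutmim}}
\newcommand{\mimw}{\mathrm{mimw}}
\newcommand{\dia}{\mathsf{diamond}}
\newcommand{\gem}{\mathsf{gem}}
\newcommand{\paw}{\mathsf{paw}}
\newcommand{\bow}{\mathsf{bowtie}}
\newcommand{\sun}{\mathsf{sun}}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\si}{\supseteq_i}

\title{Short Proofs for the Mim-Width of Bigenic Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brettell, Horsfield, Munaro, Paesani and Paulusma proved two summary theorems on the mim-width of $(H_1,H_2)$-free graphs. The first lists pairs $(H_1,H_2)$ for which mim-width is bounded and quickly computable, and the second lists pairs for which it is unbounded. Together they settle all pairs with $|V(H_1)|+|V(H_2)|\le 8$.

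We give a simpler proof of both theorems. Every unbounded case comes from one grid-like graph and one pigeonhole lemma. The bounded cases come from explicit vertex orderings; for $(K_r,sP_1+P_5)$-free graphs, repeated breadth-first search suffices. As in the original proof, the classes already known to have bounded clique-width are quoted from the literature. For all other cases, the only result we use without proof is Ramsey's Theorem.
\end{abstract}

\section{Introduction}\label{s-intro}

A bound on a width parameter can explain at once why many hard problems become easy on a graph class. It is therefore useful to know which classes have bounded width, and to know it for reasons that are easy to check and to reuse. This paper concerns \emph{mim-width}, a parameter due to Vatshelle~\cite{Va12}. It is bounded whenever clique-width is bounded, and also on classes such as interval graphs, where clique-width is not.

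\subsection{Algorithmic Implications}

Given a branch decomposition of constant mim-width, one can solve \textsc{Independent Set}, \textsc{Dominating Set}, $k$-\textsc{Colouring} and many related problems in polynomial time~\cite{BV13,BTV13}. Computing mim-width is $\mathsf{NP}$-hard~\cite{SV16}, so an upper bound should come with an algorithm. The mim-width of a class is \emph{bounded and quickly computable} if a branch decomposition of constant mim-width can be found in polynomial time for the graphs in the class.

\subsection{Mim-Width of Special Graph Classes}

Mim-width is unbounded for grids~\cite{Va12}, chordal bipartite graphs~\cite{BCM15}, and split and co-comparability graphs~\cite{KKST17,Me18}. Brettell, Horsfield, Munaro, Paesani and Paulusma~\cite{BHMPP} began the classification of \emph{bigenic} classes, those defined by two forbidden induced subgraphs. One of their bounded cases, $(K_r,sP_1+P_5)$-free graphs, is proved in the companion paper~\cite{BHP} and generalized in~\cite{BHMP}. Munaro and Yang~\cite{MY23} later settled further cases in which one forbidden graph is complete or edgeless.

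\subsection{Our Focus}

The main result of~\cite{BHMPP} is a pair of summary theorems, stated in full below as Theorems~\ref{t-sum1} and~\ref{t-sum2}. We give a simpler proof of them.

Cases (i)--(ix) of Theorem~\ref{t-sum1} record earlier results on clique-width. They are quoted in~\cite{BHMPP}, and we also quote them without reproving them. We prove the other six cases of Theorem~\ref{t-sum1} and all eight cases of Theorem~\ref{t-sum2} from first principles. No result of~\cite{BHMPP} or~\cite{BHP} is used.

\subsection{Our Results and Methodology}

The lower bounds in~\cite{BHMPP} rest on a case analysis of cuts in walls, on lemmas that follow mim-width through subdivisions, clique implants and edge additions, and on lower bounds from~\cite{BCM15,Me18}. We replace all of this by Lemma~\ref{l-mesh}, which applies directly to the final graph. We apply it to subdivisions of a single graph. Two colourings, each specified by three words of length four, take the place of the two coloured net-walls and one further construction of~\cite{BHMPP}.

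For the upper bounds, one Ramsey argument handles the three infinite families of~\cite{BHMPP}. In their two sporadic classes, we read off the structure of the whole graph from one induced subgraph of fixed size. There is no need to grow a maximal subgraph, to treat blocks separately or to build a tree for each class. For $(K_r,sP_1+P_5)$-free graphs, the proofs in~\cite{BHP,BHMP} need theorems on small dominating sets and a lemma for gluing decompositions. We show that a connected search order makes both unnecessary.

Several ingredients are not new. The Ramsey argument appears in Kang et al.~\cite[Proposition~4.2]{KKST17} and in~\cite{BHMPP}. Lemma~\ref{l-mesh} combines the classical row-and-column argument for grids with Mengel's pigeonhole argument for added edges~\cite{Me18}, which~\cite{BHMPP} extends to $k$-partite graphs. The constructions in Theorems~\ref{t-split} and~\ref{t-nodes} are those of~\cite{BCM15,DHP19,Me18,BHMPP}, applied to our base graph. Turning the colour classes of a wall-like graph into cliques is a device from~\cite{DGP14,BHMPP}. The distinction between graphs with and without a large $K_r\boxminus K_r$ or $K_r\boxminus rP_1$, and the structures found in Theorems~\ref{t-bowtie} and~\ref{t-claw}, are from~\cite{BHMPP}; see~\cite{FT15} for a related description of claw-free graphs. Grouping vertices by their first neighbour in a sequence and inducting on the clique number is the method of~\cite{HKLSS10,BHP}.

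Section~\ref{s-mim} contains the three basic lemmas. Sections~\ref{s-bounded} and~\ref{s-unbounded} treat the bounded and unbounded cases, and Section~\ref{s-sum} assembles them.

\section{Preliminaries}

Graphs are finite and simple. We write $H\ssi G$ if $G$ has an induced subgraph isomorphic to $H$. The graph $G$ is \emph{$(H_1,\dots,H_k)$-free} if no $H_i$ satisfies $H_i\ssi G$. Disjoint union is denoted by $+$, and the complement of $G$ by $\overline G$. For a vertex set $D$, the set $N[D]$ consists of $D$ and all neighbours of its vertices. Two disjoint sets are \emph{anticomplete} if no edge joins them. A matching is \emph{induced} if its edges are pairwise anticomplete. The Ramsey number $R(a,b)$ is the least $n$ such that every $n$-vertex graph has a clique of size $a$ or an independent set of size $b$.

We use the graphs
\[
\paw=\overline{P_1+P_3},\quad \dia=\overline{2P_1+P_2},\quad \gem=\overline{P_1+P_4},\quad \bow=\overline{C_4+P_1}.
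\]
The \emph{claw} is $K_{1,3}$, and the \emph{subdivided claw} $S_{h,i,j}$ consists of three paths of lengths $h,i,j\ge1$ with one common end. For $t\ge3$, the graph $\sun_t$ is a cycle $u_1v_1u_2v_2\cdots u_tv_tu_1$ with edges added to make $\{u_1,\dots,u_t\}$ a clique. Take a clique $\{x_1,\dots,x_r\}$, further vertices $y_1,\dots,y_r$ and the edges $x_iy_i$. This graph is $K_r\boxminus rP_1$. Making the $y_i$ a clique gives $K_r\boxminus K_r$, and deleting $y_2,\dots,y_r$ gives $K_r\boxminus P_1$.

A graph is \emph{co-bipartite} if its vertex set is the union of two cliques, and \emph{split} if it is the union of a clique and an independent set. Split graphs are $(2P_2,C_4,C_5)$-free. The class $\mathcal S$ consists of the graphs whose components are paths and subdivided claws. The class $\mathcal N$ consists of the graphs in which some component contains a cycle of length at least $4$ or two distinct triangles.

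\section{Mim-Width: Definition and Basic Results}\label{s-mim}

Let $A\subseteq V(G)$. An edge \emph{leaves} $A$ if exactly one of its ends is in $A$. A \emph{cut matching} for $A$ is a set of edges $x_1y_1,\dots,x_my_m$ with $x_i\in A$ and $y_i\notin A$, such that $x_i$ and $y_j$ are non-adjacent whenever $i\ne j$. Let $\cutmim_G(A)$ be the largest size of a cut matching for $A$.

A \emph{branch decomposition} of $G$ is a tree $T$ of maximum degree at most $3$ whose leaves are identified with the vertices of $G$. Deleting an edge of $T$ divides $V(G)$ into two \emph{sides}. The mim-width of $T$ is the maximum of $\cutmim_G(A)$ over all sides $A$, and $\mimw(G)$ is the minimum mim-width of a branch decomposition of $G$.

The \emph{width} of an ordering of $V(G)$ is the maximum of $\cutmim_G(A)$ over its prefixes $A$. Attach the vertices, in order, as leaves along a path. Every edge of the resulting tree has a side that is a prefix or a single vertex. So an ordering of width at most $w$, where $w\ge1$, gives a branch decomposition of mim-width at most $w$.

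\subsection{Upper Bounds}

Put $f(q)=R(R(q,q),R(q,q))$.

\begin{lemma}\label{l-ramsey}
Every cut matching of size $f(q)$ contains $q$ edges whose ends induce $qP_2$, $K_q\boxminus qP_1$ or $K_q\boxminus K_q$.
\end{lemma}

\begin{proof}
Choose $R(q,q)$ of the edges $x_iy_i$ so that their ends $x_i$ form a clique or an independent set. Among these, choose $q$ so that the same holds for their ends $y_i$.
\end{proof}

\begin{lemma}\label{l-stars}
Let $(A,B)$ be a partition of $V(G)$ in which each part is a clique or an independent set. If each vertex of $A$ has at most one neighbour in $B$, then an ordering of width at most $3$ can be found in polynomial time.
\end{lemma}

\begin{proof}
The edges between $A$ and $B$ form disjoint stars. List these stars one after another, followed by the remaining vertices. A prefix divides at most one star, so a cut matching for it has at most one edge between $A$ and $B$. A cut matching also has at most one edge inside any clique, and so at most one inside each of $A$ and $B$.
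\end{proof}

\subsection{Lower Bounds}

An \emph{$n$-mesh} in a graph consists of vertex sets $R_1,\dots,R_n$, the \emph{rows}, and $C_1,\dots,C_n$, the \emph{columns}. Each of them induces a connected subgraph, distinct rows are disjoint and anticomplete, so are distinct columns, and every row intersects every column.

\begin{lemma}\label{l-mesh}
Let $F$ be a graph with an $n$-mesh, where $n\ge2$. Colour its vertices with $k$ colours, not necessarily properly. Let $G$ be obtained from $F$ by adding edges, none of which has the same pair of end colours as an edge of $F$. Then $\mimw(G)\ge n/(3k^2)$.
\end{lemma}

\begin{proof}
Let $T$ be a branch decomposition of $G$, and mark one vertex $d_i\in R_i\cap C_i$ for each $i$. Some edge of $T$ has at least $n/3$ marked vertices on each side. Otherwise, direct every edge away from its side with fewer than $n/3$ marked vertices, and consider a sink. If the sink is not a leaf, there are fewer than $3\cdot n/3$ marked vertices in total, and if it is a leaf, there are fewer than $1+n/3$. Both are impossible.

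Let $A$ be a side of such an edge, and call a row or column \emph{divided} if it has vertices both in and outside $A$. If no row lies inside $A$, then every $R_i$ with $d_i\in A$ is divided. If some row lies inside $A$, then every column meets $A$, and so every $C_i$ with $d_i\notin A$ is divided. By symmetry we may assume that at least $n/3$ rows are divided.

In each divided row choose an edge $xy$ of $F$ with $x\in A$ and $y\notin A$. At least $n/(3k^2)$ of these edges agree in both the colour of $x$ and the colour of $y$. Let $xy$ and $x'y'$ be two of them. Then $xy'$ is not an edge of $F$, since distinct rows are anticomplete. It is not an added edge either, since it has the same end colours as $xy$. Hence these edges form a cut matching for $A$ in $G$.
\end{proof}

\section{Bounded Cases}\label{s-bounded}

We begin with three families in which the choice of ordering does not matter.

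\begin{theorem}\label{t-all}
Let $r,t\ge1$ and $s\ge0$, and put $q=\max\{4,r,t,s+1\}$. If $G$ is $(K_r\boxminus rP_1,2P_2)$-free, $(K_r\boxminus P_1,tP_2)$-free or $(K_r\boxminus K_r,sP_1+P_2)$-free, then every ordering of $V(G)$ has width less than $f(q)$.
\end{theorem}

\begin{proof}
In each case, all three graphs of Lemma~\ref{l-ramsey} contain a forbidden induced subgraph:
\[
\begin{array}{l|ccc}
 & qP_2 & K_q\boxminus qP_1 & K_q\boxminus K_q\\ \hline
\text{first class} & 2P_2 & K_r\boxminus rP_1 & 2P_2\\
\text{second class} & tP_2 & K_r\boxminus P_1 & K_r\boxminus P_1\\
\text{third class} & sP_1+P_2 & sP_1+P_2 & K_r\boxminus K_r
\end{array}
\]
So $G$ has no cut matching of size $f(q)$.
\end{proof}

In the next two classes, either Theorem~\ref{t-all} or Lemma~\ref{l-stars} applies.

\begin{theorem}\label{t-bowtie}
For a $(2P_1+P_2,\bow)$-free graph $G$, an ordering of bounded width can be found in polynomial time.
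\end{theorem}

\begin{proof}
Search by brute force for an induced $K_6\boxminus K_6$. If there is none, apply Theorem~\ref{t-all}. Otherwise let $X$ and $Y$ be its two cliques. Two vertices of $Y$ have only two neighbours in $X$ altogether, and vice versa. For $v\notin X\cup Y$ this gives the following statements, which also hold with $X$ and $Y$ exchanged.
\begin{enumerate}[(a)]
\item If $v$ has three non-neighbours in $X$, then $v$ is adjacent to all of $Y$. Indeed, a non-neighbour $y\in Y$ of $v$ would be non-adjacent to two of the three, and these two would induce $2P_1+P_2$ with $v$ and $y$.
\item If $v$ has four neighbours in $X$, then $v$ has at most one in $Y$. Indeed, two neighbours $y,y'\in Y$ would be anticomplete to two of the four, and these two would induce a $\bow$ with $v$, $y$ and $y'$.
\end{enumerate}
As $|X|=6$, one of the two hypotheses holds, and its conclusion implies the other hypothesis with $X$ and $Y$ exchanged. Thus $V(G)$ has a partition into $A\supseteq X$ and $B\supseteq Y$ in which each vertex of $A$ is adjacent to all other vertices of $X$ and to at most one vertex of $Y$, and symmetrically for $B$.

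Any two vertices of $A$ are anticomplete to some edge inside $Y$. They are therefore adjacent, as $G$ is $(2P_1+P_2)$-free. So $A$ is a clique, and likewise $B$. If $a\in A$ had two neighbours $b,b'\in B$, then $a,b,b'$ and an edge inside $X$ anticomplete to $\{b,b'\}$ would induce a $\bow$. Now apply Lemma~\ref{l-stars}.
\end{proof}

\begin{theorem}\label{t-claw}
For a $(K_{1,3},2P_2)$-free graph $G$, an ordering of bounded width can be found in polynomial time.
\end{theorem}

\begin{proof}
Search by brute force for an induced $K_5\boxminus 5P_1$. If there is none, apply Theorem~\ref{t-all}. Otherwise let it have clique $X=\{x_1,\dots,x_5\}$, independent set $Y=\{y_1,\dots,y_5\}$ and edges $x_iy_i$. Let $A$ consist of $X$ and the vertices adjacent to all of $X$. Let $B=V(G)\setminus A$, so that $Y\subseteq B$. As $G$ is claw-free, every vertex has at most two neighbours in $Y$.

Any two vertices $a,a'\in A$ thus have a common non-neighbour $y_i$. They are adjacent, since otherwise $a,a',y_i$ are the leaves of a claw with centre $x_i$. So $A$ is a clique.

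Each $b\in B$ is anticomplete to at least three of the five edges $x_iy_i$. This is clear for $b\in Y$. Otherwise $b$ has a non-neighbour $x_j$. If $b$ is non-adjacent to $y_i$, then it is also non-adjacent to $x_i$, or else $b,x_j,y_i$ are the leaves of a claw with centre $x_i$.

Hence any two vertices $b,b'\in B$ are anticomplete to a common edge $x_iy_i$. They are non-adjacent, as $G$ is $2P_2$-free. They have no common neighbour $a\in A$, as $b,b',x_i$ would be the leaves of a claw with centre $a$. Now apply Lemma~\ref{l-stars}.
\end{proof}

The last family uses the following fact, proved below: the closed neighbourhood of a connected set is left by few edges of any induced matching.

\begin{theorem}\label{t-p5}
Fix $r\ge1$ and $s\ge0$. For a $(K_r,sP_1+P_5)$-free graph $G$, an ordering of width less than $f(2r(s+1)+1)$ can be found in polynomial time.
\end{theorem}

\begin{proof}
We construct an ordering in which every prefix is left by at most $2r(s+1)$ edges of any induced matching of $G$. Since $G$ is $K_r$-free, Lemma~\ref{l-ramsey} then gives the bound.

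Let $D$ induce a connected subgraph. We claim that at most $s+1$ edges of an induced matching leave $N[D]$. Suppose that $x_1y_1,\dots,x_{s+2}y_{s+2}$ do, with $x_i\in N[D]$. No $y_i$ has a neighbour in $D$, so each $x_i$ lies outside $D$ and has a neighbour in $D$. Take a shortest path from $x_1$ to $x_2$ with interior in $D$. Together with $y_1$ and $y_2$ it forms an induced path on at least five vertices. The independent set $\{y_3,\dots,y_{s+2}\}$ is anticomplete to this path, so $sP_1+P_5\ssi G$, a contradiction.

We now use induction on $r$. For $r\le2$ there are no edges. We may assume that $G$ is connected, since components can be listed one after another. Let $v_1,\dots,v_n$ be a breadth-first search order, so that each of its prefixes induces a connected subgraph. Put
\[
S_0=\{v_1\},\qquad S_i=N[\{v_1,\dots,v_i\}],\qquad X_i=S_i\setminus S_{i-1}\qquad(1\le i\le n).
\]
Each $S_i$ is left by at most $s+1$ edges of any induced matching. As $v_i\in S_{i-1}$, every vertex of $X_i$ is adjacent to $v_i$, and so $G[X_i]$ is $K_{r-1}$-free. Order each $X_i$ by induction, and list $S_0,X_1,\dots,X_n$ in turn.

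A non-empty prefix $P$ satisfies $S_{i-1}\subseteq P\subseteq S_i$ for some $i$. An edge that leaves $P$ either leaves $S_{i-1}$, or leaves $S_i$, or lies inside $X_i$ and leaves a prefix of its ordering. An induced matching has at most $(s+1)+(s+1)+2(r-1)(s+1)=2r(s+1)$ such edges. The recursion has depth at most $r$ and works on disjoint sets at each level, so it takes polynomial time.
\end{proof}

\begin{remark}
The summary theorems contain no constants, but the explicit bounds on mim-width in the theorems of~\cite[Section~4]{BHMPP} can be recovered. For the second and third classes of Theorem~\ref{t-all}, the two steps of Lemma~\ref{l-ramsey} already work from $R(r,R(r,t))$ and $R(R(r,s+1),s+1)$ edges, respectively. For the other classes, take a cut matching $x_1y_1,\dots,x_my_m$ with $m\ge5$.

If $G$ is $2P_2$-free, we may assume that $x_1x_2$ is an edge. An edge $x_ix_j$ forces a non-edge $y_ky_l$, and hence an edge $x_kx_l$, for each pair $\{k,l\}$ disjoint from $\{i,j\}$. As $m\ge5$, this spreads to all pairs, and the ends induce $K_m\boxminus mP_1$. If $G$ is $(2P_1+P_2)$-free, a non-edge $x_1x_2$ would make $\{y_3,y_4,y_5\}$ independent, and this set would induce $2P_1+P_2$ with $x_3$. By symmetry, the ends induce $K_m\boxminus K_m$. So the width is less than $\max\{5,r\}$ for the first class of Theorem~\ref{t-all}, at most $5$ in Theorem~\ref{t-bowtie}, and at most $4$ in Theorem~\ref{t-claw}.
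\end{remark}

\section{Unbounded Cases}\label{s-unbounded}

Let $n\ge2$. Take $n$ \emph{horizontal} paths $h_{i,1}\cdots h_{i,n}$ and $n$ \emph{vertical} paths $v_{1,j}\cdots v_{n,j}$, all disjoint, and add the \emph{links} $h_{i,j}v_{i,j}$. This graph has maximum degree at most $3$. It has a bipartition $(X,Y)$, where $X$ consists of the $h_{i,j}$ with $i+j$ even and the $v_{i,j}$ with $i+j$ odd. For $\ell\ge2$, let $W_\ell$ be obtained by replacing each edge with a path of length $\ell$, called a \emph{thread}. The vertices of $X\cup Y$ are the \emph{nodes} of $W_\ell$. Nodes are at distance at least $\ell$ from each other, and every cycle has length at least $4\ell$.

\begin{lemma}\label{l-base}
Each of the following graphs has mim-width at least $n/48$:
\begin{enumerate}[(a)]
\item $W_\ell$ and its line graph, for $\ell\ge3$;
\item $W_\ell$ with any edges added between nodes;
\item $W_\ell$ with any edges added inside the classes of a proper colouring with at most four colours.
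\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_i$ consist of the $i$th subdivided horizontal path and the interiors of the subdivided links attached to it. Define $C_j$ in the same way from the $j$th vertical path. These sets form an $n$-mesh of $W_\ell$. If $\ell\ge3$, then $R_i\cap C_j$ contains an edge, so the edge sets of $W_\ell[R_i]$ and $W_\ell[C_j]$ form an $n$-mesh of the line graph. Apply Lemma~\ref{l-mesh} with one colour for~(a), with the two colours ``node'' and ``non-node'' for~(b), and with the given colouring for~(c).
\end{proof}

Since $n$ is arbitrary, it only remains to check which induced subgraphs these graphs avoid.

\begin{theorem}\label{t-sparse}
For every $p\ge1$, the following classes have unbounded mim-width: the graphs whose induced subgraphs on at most $p$ vertices all belong to $\mathcal S$, and the claw-free graphs with no induced subgraph in $\mathcal N$ on at most $p$ vertices.
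\end{theorem}

\begin{proof}
Let $\ell=p+2$. A connected subgraph of $W_\ell$ with at most $p$ vertices or at most $p$ edges has no cycle and at most one node. It is therefore a path or a subdivided claw, and its line graph has no cycle other than possibly one triangle. As line graphs are claw-free, $W_\ell$ belongs to the first class and its line graph to the second.
\end{proof}

\begin{theorem}\label{t-split}
For every $t\ge3$, the following classes have unbounded mim-width: co-bipartite graphs, $K_{1,4}$-free split graphs, and $(\overline{3P_1+P_2},\sun_t)$-free split graphs.
\end{theorem}

\begin{proof}
Let $\ell=2t$. Then $W_\ell$ has a bipartition $(U,U')$ with all nodes in $U$, so every vertex of $U'$ has degree $2$. Making both parts cliques gives a co-bipartite graph. Making only $U'$ a clique gives a split graph in which each neighbourhood is a clique plus at most two vertices. This graph is $K_{1,4}$-free.

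Now make only $U$ a clique. Of any two non-adjacent vertices, one has degree $2$, which excludes $\overline{3P_1+P_2}$. In an induced $\sun_t$, each $u_i$ has degree at least $4$ and so lies in $U$. Each $v_i$ is non-adjacent to some $u_j$ and so lies in $U'$. This gives a cycle of length $2t$ in $W_\ell$, which is impossible.
\end{proof}

\begin{theorem}\label{t-nodes}
The classes of $(K_4,\dia,P_6,P_2+P_4)$-free graphs, of $(C_3,P_8,P_3+P_6,S_{1,1,5})$-free graphs and of $(\dia,2P_3)$-free graphs have unbounded mim-width.
\end{theorem}

\begin{proof}
Let $G_\ell$ be $W_\ell$ with all edges between $X$ and $Y$ added. The nodes then induce a complete bipartite graph, which is $(C_3,P_4)$-free, and the ends of each thread are adjacent. In an induced path of $G_\ell$, a vertex with at least $\ell-1$ vertices on each side is a node. Otherwise the path would contain the whole thread through that vertex, and would have a chord.

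Hence $G_\ell$ is $P_{2\ell+2}$-free, as the four middle vertices would be nodes. The two middle vertices of an induced $P_{2\ell}$ are adjacent nodes, so every node is adjacent to one of them. Every $P_\ell$ contains a node, and therefore $G_\ell$ is $(P_\ell+P_{2\ell})$-free.

Each triangle of $G_2$ is a thread together with the edge joining its ends. No two of these share an edge, so $G_2$ is $(K_4,\dia)$-free and belongs to the first class. In $G_3$ no non-node lies in a triangle, so $G_3$ is $C_3$-free. An induced $S_{1,1,5}$ in $G_3$ would contain an induced path $w_1\cdots w_7$ with $w_2$ of degree at least $3$. Then $w_2,\dots,w_5$ would all be nodes, which is impossible. So $G_3$ belongs to the second class.

For the third class, make the nodes of $W_3$ a clique. This clique contains every triangle and meets every $P_3$, so the graph is $(\dia,2P_3)$-free.
\end{proof}

\begin{theorem}\label{t-colour}
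The classes of $(\dia,5P_1)$-free graphs and of $(4P_1,\gem,\overline{3P_1+P_2},\overline{P_1+2P_2})$-free graphs have unbounded mim-width.
\end{theorem}

\begin{proof}
We define two proper colourings of $W_3$ by giving the four colours along each thread:
\[
\begin{array}{l|ccc}
 & h_{i,j}\text{ to }h_{i,j+1} & h_{i,j}\text{ to }v_{i,j} & v_{i,j}\text{ to }v_{i+1,j}\\ \hline
\text{four colours} & 1341 & 1234 & 4124\\
\text{three colours} & 1231 & 1231 & 1231
\end{array}
\]
A \emph{cherry} is a three-vertex path of $W_3$ whose ends have the same colour. Any three consecutive letters of a word are distinct, so the centre of a cherry is a node. With four colours there is no cherry, since the neighbours of $h_{i,j}$ have distinct colours from $\{2,3,4\}$ and those of $v_{i,j}$ have distinct colours from $\{1,2,3\}$. With three colours, two neighbours of a node along its horizontal or vertical path have different colours, so each node is the centre of at most one cherry. As nodes are at distance at least $3$, these cherries are pairwise disjoint.

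For either colouring, let $G$ be obtained by making each colour class a clique. Then $G$ is $5P_1$-free or $4P_1$-free, respectively. The neighbourhood $N(w)$ of a vertex $w$ in $G$ consists of a clique $K$, the rest of its colour class, and the neighbours of $w$ in $W_3$. Let $bc$ be an edge of $G[N(w)]$ with $b\notin K$. If $c\in K$, then $bc$ is an edge of $W_3$, and $wbc$ is a cherry. If $c\notin K$, then $bc$ is an added edge because $W_3$ has no triangle, and $bwc$ is a cherry. Thus $G[N(w)]$ is a clique and some isolated vertices, with at most one extra edge for each cherry containing $w$.

With four colours there is no extra edge, so $G[N(w)]$ is $P_3$-free. With three colours there is at most one, so $G[N(w)]$ is $(P_4,\dia,C_4)$-free. Adding a dominating vertex to $P_3$, $P_4$, $\dia$ and $C_4$ gives $\dia$, $\gem$, $\overline{3P_1+P_2}$ and $\overline{P_1+2P_2}$, respectively, and the theorem follows.
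\end{proof}

\section{The Classification}\label{s-sum}

\subsection{The Two Summary Theorems}

Let $\mathcal L$ be the set consisting of $K_{1,3}+3P_1$, $K_{1,3}+P_2$, $P_1+P_2+P_3$, $P_1+P_5$, $P_1+S_{1,1,2}$, $P_2+P_4$, $P_6$, $S_{1,1,3}$ and $S_{1,2,2}$.

\begin{theorem}[\cite{BHMPP}]\label{t-sum1}
In each of the following cases, where $r,t\ge1$ and $s\ge0$, the mim-width of $(H_1,H_2)$-free graphs is bounded and quickly computable:
\begin{enumerate}[(i)]
\item $H_1\ssi P_4$ or $H_2\ssi P_4$;
\item $H_1\ssi\paw$ and $H_2\ssi L$ for some $L\in\mathcal L$;
\item $H_1\ssi P_1+P_3$ and $H_2\ssi\overline L$ for some $L\in\mathcal L$;
\item $H_1\ssi\dia$ and $H_2\ssi P_1+2P_2$, $3P_1+P_2$ or $P_2+P_3$;
\item $H_1\ssi 2P_1+P_2$ and $H_2\ssi\overline{P_1+2P_2}$, $\overline{3P_1+P_2}$ or $\overline{P_2+P_3}$;
\item $H_1\ssi\gem$ and $H_2\ssi P_1+P_4$ or $P_5$;
\item $H_1\ssi P_1+P_4$ and $H_2\ssi\overline{P_5}$;
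\item $H_1\ssi K_3+P_1$ and $H_2\ssi K_{1,3}$;
\item $H_1\ssi 2P_1+P_3$ and $H_2\ssi\overline{2P_1+P_3}$;
\item $H_1\ssi 2P_1+P_2$ and $H_2\ssi\bow$;
\item $H_1\ssi K_{1,3}$ and $H_2\ssi 2P_2$;
\item $H_1\ssi K_r$ and $H_2\ssi sP_1+P_5$;
\item $H_1\ssi K_r\boxminus rP_1$ and $H_2\ssi 2P_2$;
\item $H_1\ssi K_r\boxminus P_1$ and $H_2\ssi tP_2$;
\item $H_1\ssi K_r\boxminus K_r$ and $H_2\ssi sP_1+P_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Cases (x), (xi) and (xii) are Theorems~\ref{t-bowtie}, \ref{t-claw} and~\ref{t-p5}. Cases (xiii)--(xv) are Theorem~\ref{t-all}.

For (i)--(ix) we quote two published results. First, each of these classes has bounded clique-width~\cite[Theorem~4.18]{DJP19}. Second, for fixed $k$ and a graph of clique-width at most $k$, one can find in polynomial time a branch decomposition in which the adjacency matrix between the two sides of each edge has rank at most $3k+1$ over $\mathrm{GF}(2)$~\cite{OS06}. A cut matching gives an identity submatrix of that matrix, so the decomposition has mim-width at most $3k+1$.
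\end{proof}

\begin{theorem}[\cite{BHMPP}]\label{t-sum2}
In each of the following cases, the mim-width of $(H_1,H_2)$-free graphs is unbounded:
\begin{enumerate}[(i)]
\item $H_1\notin\mathcal S$ and $H_2\notin\mathcal S$;
\item $H_1\si C_3$ and $H_2\si P_3+P_6$, $P_8$ or $S_{1,1,5}$;
\item $H_1\si K_{1,3}$ and $H_2\in\mathcal N$;
\item $H_1\si\dia$ and $H_2\si 5P_1$, $P_2+P_4$, $2P_3$ or $P_6$;
\item $H_1\si 3P_1$ and $H_2\si 3P_1$, $C_5$ or $\overline{C_{2s+1}}$ for some $s\ge3$;
\item $H_1\si 4P_1$ and $H_2\si\gem$, $\overline{3P_1+P_2}$ or $\overline{P_1+2P_2}$;
\item $H_1\si 2P_2$ and $H_2\si C_4$, $C_5$, $K_{1,4}$, $2P_2$, $\overline{3P_1+P_2}$ or $\sun_t$ for some $t\ge3$;
\item $H_1\si K_4$ and $H_2\si P_2+P_4$ or $P_6$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i) and (iii), use Theorem~\ref{t-sparse} with $p=\max\{|V(H_1)|,|V(H_2)|\}$. For (v) and (vii), use Theorem~\ref{t-split}; the graphs listed in (v) are complements of odd cycles, so they do not occur in co-bipartite graphs. Theorem~\ref{t-nodes} gives (ii), (viii) and the last three entries of (iv). Theorem~\ref{t-colour} gives (vi) and the first entry of (iv).
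\end{proof}

\subsection{Two Consequences}

For completeness we derive the two dichotomies of~\cite{BHMPP}, by essentially the same inspection of the lists as there. A $3P_1$-free forest is either $2P_2$ or an induced subgraph of $P_4$. So Theorem~\ref{t-sum1}(i) and Theorem~\ref{t-sum2}(i), (v) and (vii), with $H_1=H_2$, give the first one.

\begin{corollary}[\cite{BHMPP}]
The mim-width of $H$-free graphs is bounded exactly when $H\ssi P_4$.
\end{corollary}

\begin{corollary}[\cite{BHMPP}]
Up to order, every pair $(H_1,H_2)$ with $|V(H_1)|+|V(H_2)|\le8$ is covered by Theorem~\ref{t-sum1} or Theorem~\ref{t-sum2}.
\end{corollary}

\begin{proof}
Suppose that $(H_1,H_2)$ is not covered. Neither graph is an induced subgraph of $P_4$, so each has between three and five vertices. Neither is $2P_2$. Indeed, the other graph would be $C_4$ or $2P_2$, covered by~\ref{t-sum2}(vii), or $K_{1,3}$, $\dia$ or an induced subgraph of $K_4\boxminus4P_1$, covered by~\ref{t-sum1}(xi), (iv) and (xiii).

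By~\ref{t-sum2}(i) we may assume that $H_1\in\mathcal S$. Then $H_1\si3P_1$, and $H_2$ is co-bipartite by~\ref{t-sum2}(v). Every graph in $\mathcal S$ on at most five vertices is an induced subgraph of a member of $\mathcal L$. So $H_2\not\ssi\paw$ by~\ref{t-sum1}(ii), and $H_2$ has four or five vertices.

If it has four, then $H_2\in\{K_4,C_4,\dia,K_3+P_1\}$, and $H_1$ is $K_{1,3}$, $P_1+P_3$ or an induced subgraph of $3P_1+P_2$. These three possibilities are covered by~\ref{t-sum2}(iii) or~\ref{t-sum1}(viii), by~\ref{t-sum1}(iii), and by~\ref{t-sum1}(iv) or (xv), respectively.

If it has five, then $H_1=3P_1$, and $\overline{H_2}\notin\mathcal S$ by~\ref{t-sum1}(iii). Being bipartite, $\overline{H_2}$ is $C_4+P_1$, $K_{1,4}$, $K_{2,3}$, or $C_4$ with a pendant edge. In the first case~\ref{t-sum1}(x) applies. In the others $H_2\ssi K_5\boxminus K_5$, and~\ref{t-sum1}(xv) applies.
\end{proof}

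\section{Conclusion}

We derived the unbounded cases of~\cite{BHMPP} from one lemma on meshes, and the bounded cases that go beyond clique-width from explicit vertex orderings. In particular, the classes in Theorem~\ref{t-sum1}(x)--(xv) all have bounded \emph{linear} mim-width. Cases (i)--(ix) still depend on the clique-width literature. It would be interesting to know whether the weaker conclusion needed here, bounded mim-width, has equally short proofs in those cases.

\begin{thebibliography}{99}

\bibitem{BV13} R.~Belmonte and M.~Vatshelle. Graph classes with structured neighborhoods and algorithmic applications. \emph{Theoretical Computer Science}, 511:54--65, 2013.

\bibitem{BCM15} J.~Brault-Baron, F.~Capelli and S.~Mengel. Understanding model counting for $\beta$-acyclic CNF-formulas. \emph{Proc.\ STACS 2015}, LIPIcs 30:143--156, 2015.

\bibitem{BHMPP} N.~Brettell, J.~Horsfield, A.~Munaro, G.~Paesani and D.~Paulusma. Bounding the mim-width of hereditary graph classes. \emph{Journal of Graph Theory}, 99(1):117--151, 2022. arXiv:2004.05018.

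\bibitem{BHMP} N.~Brettell, J.~Horsfield, A.~Munaro and D.~Paulusma. List $k$-colouring $P_t$-free graphs: a mim-width perspective. \emph{Information Processing Letters}, 173, 2022. arXiv:2008.01590.

\bibitem{BHP} N.~Brettell, J.~Horsfield and D.~Paulusma. Colouring $(sP_1+P_5)$-free graphs: a mim-width perspective. arXiv:2004.05022, 2020.

\bibitem{BTV13} B.-M.~Bui-Xuan, J.~A.~Telle and M.~Vatshelle. Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems. \emph{Theoretical Computer Science}, 511:66--76, 2013.

\bibitem{DGP14} K.~K.~Dabrowski, P.~A.~Golovach and D.~Paulusma. Colouring of graphs with Ramsey-type forbidden subgraphs. \emph{Theoretical Computer Science}, 522:34--43, 2014.

\bibitem{DHP19} K.~K.~Dabrowski, S.~Huang and D.~Paulusma. Bounding clique-width via perfect graphs. \emph{Journal of Computer and System Sciences}, 104:202--215, 2019.

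\bibitem{DJP19} K.~K.~Dabrowski, M.~Johnson and D.~Paulusma. Clique-width for hereditary graph classes. \emph{London Mathematical Society Lecture Note Series}, 456:1--56, 2019.

\bibitem{FT15} M.~Furuya and S.~Tsuchiya. Claw-free and $N(2,1,0)$-free graphs are almost net-free. \emph{Graphs and Combinatorics}, 31, 2015.

\bibitem{HKLSS10} C.~T.~Ho\`ang, M.~Kami\'nski, V.~Lozin, J.~Sawada and X.~Shu. Deciding $k$-colorability of $P_5$-free graphs in polynomial time. \emph{Algorithmica}, 57:74--81, 2010.

\bibitem{KKST17} D.~Y.~Kang, O.~Kwon, T.~J.~F.~Str{\o}mme and J.~A.~Telle. A width parameter useful for chordal and co-comparability graphs. \emph{Theoretical Computer Science}, 704:1--17, 2017.

\bibitem{Me18} S.~Mengel. Lower bounds on the mim-width of some graph classes. \emph{Discrete Applied Mathematics}, 248:28--32, 2018.

\bibitem{MY23} A.~Munaro and S.~Yang. On algorithmic applications of sim-width and mim-width of $(H_1,H_2)$-free graphs. \emph{Theoretical Computer Science}, 955, 2023. arXiv:2205.15160.

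\bibitem{OS06} S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{Journal of Combinatorial Theory, Series B}, 96:514--528, 2006.

\bibitem{SV16} S.~H.~S{\ae}ther and M.~Vatshelle. Hardness of computing width parameters based on branch decompositions over the vertex set. \emph{Theoretical Computer Science}, 615:120--125, 2016.

\bibitem{Va12} M.~Vatshelle. \emph{New Width Parameters of Graphs}. PhD thesis, University of Bergen, 2012.

\end{thebibliography}

\end{document}
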